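\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setenumerate{label=(\roman*)}

\newcommand{\CO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\dto}{\rightsquigarrow}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\supp}{supp}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
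\newtheorem{ex}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{defn}[lemma]{Definition}

\title{Undecidability of Smooth Toric Degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that in every sufficiently large dimension, no algorithm decides whether a smooth projective variety degenerates to a smooth toric variety. This holds already for rational varieties with a torus action of complexity one. The same examples show that it is undecidable whether a variety is deformation equivalent or diffeomorphic to a smooth toric variety, and whether it has the cohomology ring of one.
\end{abstract}

\noindent Keywords: Toric degenerations, $T$-varieties, Hilbert's tenth problem
\\

\noindent MSC: Primary 14D06; Secondary 14M25, 57S12, 03D35.

\section*{Introduction}
Large classes of varieties are known to degenerate to toric varieties. V.~Alexeev and M.~Brion treat spherical varieties in~\cite{AB}, and D.~Anderson obtains degenerations from Okounkov bodies in~\cite{An}. The limits are usually singular. A smooth limit retains much more information, since it is diffeomorphic to the original variety. Bott--Samelson varieties have smooth toric limits, see~\cite{GK} and~\cite{Pa}, and M.~Pabiniak and S.~Tolman use smooth limits to construct symplectomorphisms in~\cite{PT}. One would like to know which varieties possess such a limit. Among surfaces, these are exactly the rational ones. We are not aware of any criterion in higher dimension.

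There is a parallel problem in topology, namely to recognize the manifolds and the cohomology rings which come from smooth complete toric varieties. M.~Masuda and T.~Panov describe the cohomology of manifolds with a half-dimensional torus action in~\cite{MP}, and S.~Choi, T.~Panov, and D.~Y.~Suh recover combinatorial invariants of the action from the cohomology ring in~\cite{CPS}. Most work in this area compares two given toric manifolds, see~\cite{MS} and, more recently,~\cite{FGIL}. That comparison can in principle be made by machine, since diffeomorphism of closed simply connected manifolds of dimension at least five is decidable~\cite{NW}.

In this paper we show that neither recognition problem has an algorithmic solution. Given a recursively enumerable set $W\subset\NN$, we construct an explicit sequence of smooth projective varieties $X_\nu$ of fixed dimension, each rational and with a torus action of complexity one. If $\nu\in W$, then $X_\nu$ degenerates to a smooth toric variety. If $\nu\notin W$, then no closed manifold with a half-dimensional torus action has the integral cohomology ring of $X_\nu$.

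The precise statement is in section~\ref{sec:main}. Our varieties are projective bundles over one toric variety, and section~\ref{sec:bundles} collects the degenerations of vector bundles which we need. In section~\ref{sec:blocks} we rewrite an arbitrary Diophantine equation in terms of split limits of trivial bundles on Hirzebruch surfaces. The summands of different limits must then be forced to agree. For this we build a toric variety with prescribed intersections of divisors in section~\ref{sec:graphs}.

In section~\ref{sec:construction} we define $X_\nu$ and turn a solution of the equation into a toric degeneration. Section~\ref{sec:obstruction} contains the converse: a torus action forces a Chern polynomial to split, and a solution can be read off from its roots.

Our basic degeneration is, in the toric case, one of the $T$-deformations of N.~Ilten and R.~Vollmert~\cite{IV}, see remark~\ref{rem:tdef}. The composite degeneration is not required to preserve any given torus action. We make no claim about degenerations with singular limit, and we have not tried to keep the dimension small.

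\section{Toric Degenerations and Torus Manifolds}\label{sec:main}
We work over $\CC$, and $\PP(\E)$ denotes the bundle of lines in a vector bundle $\E$. A torus action on an $n$-dimensional variety has \emph{complexity one} if it is effective and the torus has dimension $n-1$.

\begin{defn}
A \emph{smooth toric degeneration} of a variety $X$ is a smooth projective morphism to a smooth connected pointed curve $(C,0)$ whose fiber over $0$ is toric and whose other fibers are isomorphic to $X$.
\end{defn}

A \emph{torus manifold} is a closed connected orientable smooth $2n$-manifold with an effective smooth action of $(S^1)^n$ having a fixed point. Smooth complete toric varieties and quasitoric manifolds are examples.

\begin{thm}\label{thm:main}
Let $W\subset\NN$ be recursively enumerable. For every sufficiently large $n$ there are a smooth projective toric variety $B$, a toric vector bundle $\F$, and line bundles $\mcL,\mcM$ on $B$ with the following properties. The varieties
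$$X_\nu=\PP\big(\F\oplus(\mcL\otimes\mcM^{\otimes\nu})\big),\qquad \nu\in\NN,$$
have dimension $n$ and a torus action of complexity one, and the following are equivalent:
\begin{enumerate}
\item\label{it:W} $\nu\in W$;
\item\label{it:degen} $X_\nu$ has a smooth toric degeneration;
\item\label{it:def} $X_\nu$ is deformation equivalent to a smooth complete toric variety;
\item\label{it:diff} $X_\nu$ is diffeomorphic to a smooth complete toric variety;
\item\label{it:act} $X_\nu$ admits an effective smooth action of $(S^1)^n$;
\item\label{it:ring} $H^*(X_\nu,\ZZ)$ is isomorphic, as a graded ring, to the cohomology of a torus manifold.
\end{enumerate}
\end{thm}

Each of \ref{it:degen}--\ref{it:act} implies the next. For the last of these implications, the action has a fixed point because the Euler characteristic of $X_\nu$ is nonzero. The remaining two implications are proved in sections~\ref{sec:construction} and~\ref{sec:obstruction}. We first record the consequences.

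\begin{cor}
For every sufficiently large $n$, each of the properties \ref{it:degen}--\ref{it:ring} is undecidable for smooth projective rational $n$-folds with a torus action of complexity one. Moreover, for a suitable sequence $X_\nu$ as above, there is no computable function $b$ such that every $X_\nu$ with a smooth toric degeneration has one whose fan has all primitive ray generators in $[-b(\nu),b(\nu)]^n$.
\end{cor}
\begin{proof}
Take $W$ non-recursive. Since $B,\F,\mcL,\mcM$ are fixed (and will be defined over $\QQ$), equations for $X_\nu$ can be computed from $\nu$. This gives the first claim.

Suppose that $b$ exists. Then $\nu\in W$ if and only if $H^*(X_\nu,\ZZ)$ is the cohomology ring of one of the finitely many smooth complete toric varieties obeying the bound. All these rings are torsion-free, are generated in degree two, and satisfy Poincar\'e duality, so they are determined by the intersection form of degree $n$ on $H^2$. Integral equivalence of two forms is decidable, being an instance of the orbit problem for arithmetic groups in rational representations, solved in~\cite{GS}. Thus $W$ would be recursive.
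\end{proof}

\begin{remark}
For comparison, every smooth projective rational surface has a smooth toric degeneration. Apart from $\PP^2$, such a surface is an iterated blowup of a Hirzebruch surface. The possible sequences of centers form a projective variety carrying a smooth family, and the limit under a general one-parameter subgroup of the torus is a toric blowup.
\end{remark}

\section{Degenerations of Vector Bundles}\label{sec:bundles}
Let $\mathfrak{M}$ be an algebraic stack, locally of finite type over $\CC$ and with quasi-compact diagonal. For objects $a,b$ over $\CC$, we write $a\dto b$ if some family over a smooth connected pointed curve has special fiber $b$ and all other fibers isomorphic to $a$.

\begin{lemma}\label{lemma:trans}
The relation $\dto$ is transitive.
\end{lemma}
\begin{proof}
It suffices to show that $a\dto b$ holds exactly when $b$ lies in the closure of $a$. One direction is clear. For the other, take a smooth chart $U\to\mathfrak{M}$ of finite type and a point $u$ over $b$. The preimage of $a$ is constructible by Chevalley's theorem, and $u$ lies in its closure since the chart is an open map. Hence some curve through $u$ lies generically in this preimage. We normalize and shrink that curve.
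\end{proof}

From now on, a \emph{surface} is $S=\PP(\A)$, where $\A$ is a bundle of rank two and degree zero on $\PP^1$, and families of surfaces come from families of such bundles. Thus $S$ is one of the Hirzebruch surfaces $\FF_{2\ell}=\PP(\CO(\ell)\oplus\CO(-\ell))$, $\ell\geq0$. Let $f_1=c_1(\CO_S(1))$ and let $f_2$ be the fiber class. We identify $(p,q)\in\ZZ^2$ with $pf_1+qf_2\in\Pic S$, so that
$$(p,q)\cdot(\bar p,\bar q)=p\bar q+q\bar p.$$
These line bundles are defined on every family of surfaces. A \emph{pointed surface} is a surface with a point $o$ over $0\in\PP^1$. Since $\A$ has a splitting in which $o$ is a fiber of a summand, $S$ has a toric structure fixing $o$.

We will apply lemma~\ref{lemma:trans} to two stacks. One parametrizes surfaces with a finite list of vector bundles. The other parametrizes pointed surfaces with a vector bundle on the variety $B(S,o)$ of section~\ref{sec:construction}. Both are built from stacks of vector bundles on flat projective families, so they satisfy our hypotheses.

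By scaling extension classes, a bundle with a filtration by subbundles degenerates to the associated graded bundle. We need two cases of this.

\begin{lemma}\label{lemma:koszul}
Let $D,D'$ be effective divisors with disjoint supports on a smooth projective variety, and let $L$ be any divisor. Then
$$\CO(L+D)\oplus\CO(L+D')\ \dto\ \CO(L)\oplus\CO(L+D+D').$$
\end{lemma}
\begin{proof}
The Koszul complex $0\to\CO\to\CO(D)\oplus\CO(D')\to\CO(D+D')\to0$ is exact.
\end{proof}

\begin{remark}\label{rem:tdef}
If the base is toric and the divisors are invariant, the two projectivizations have complexity one for the torus of the base. On the left, $D$ and $D'$ contribute to the slices over two different points of the quotient $\PP^1$, and on the right these points have collided. This is a $T$-deformation in the sense of~\cite{IV}, section~4.
\end{remark}

\begin{ex}\label{ex:hirz}
On $\PP^1$, take $D=(2\ell+1)\cdot\{0\}$, $D'=\{\infty\}$, and $\deg L=-\ell-1$. This gives $\FF_{2\ell}\dto\FF_{2\ell+2}$.
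\end{ex}

Let $S'=\PP^1\times\PP^1$ with coordinates $(s_0:s_1)$ and $(t_0:t_1)$. Define $\G$ to be the cokernel of
$$(s_0,\,t_0,\,s_1t_1)\colon\ \CO(-1,-1)\to\CO(0,-1)\oplus\CO(-1,0)\oplus\CO.$$
The entries are monomials without a common zero, so $\G$ is a toric vector bundle of rank two.

\begin{lemma}\label{lemma:G}
We have $\G\oplus\CO\dto\CO(0,-1)\oplus\CO(-1,1)\oplus\CO(1,0)$. In particular, $\ch(\G)=2-[\mathrm{pt}]$.
\end{lemma}
\begin{proof}
The bundle $\G\oplus\CO$ is the cokernel of $(s_0,t_0,s_1t_1,0)$, and hence, after a row operation, of $(s_0,t_0,s_1t_1,s_0t_1)$. Embed $\CO(-1,0)$ in $\CO^{2}$ by $(s_1,s_0)$, with quotient $\CO(1,0)$. Our map factors through the resulting subbundle $\CO(0,-1)\oplus\CO(-1,0)^{2}$ as $(s_0,t_0,t_1)$. The cokernel of this last map contains $\CO(0,-1)$, with quotient $\CO(-1,1)$.
\end{proof}

\section{Block Systems}\label{sec:blocks}
We now consider finite multisets in $\ZZ^2$, which we think of as split bundles on a surface. Set $Q(p,q)=pq$. A \emph{move on $\FF_{2\ell}$} replaces two elements $L+D$ and $L+D'$ by $L$ and $L+D+D'$, where $D,D'$ are effective divisors on $\FF_{2\ell}$ with disjoint supports. Since $D\cdot D'=0$, a move preserves both the sum of the elements and the sum of their values under $Q$. A \emph{cross} is a multiset
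$$\{(p,q),\ (p,-q),\ (-p,0),\ (-p,0)\}.$$
Every point of $\ZZ^2$ belongs to a cross, and every cross arises from four zeros by three moves on $\FF_0$. A multiset is \emph{good} if it arises from a union of crosses by at most one move.

\begin{lemma}\label{lemma:good}
Consider finitely many good multisets, and choose $N$ so that the moves defining them take place on surfaces $\FF_{2\ell}$ with $\ell\leq N$. Then $\FF_0$, with a list of trivial bundles, degenerates to $\FF_{2N}$ with the corresponding list of split bundles.
\end{lemma}
\begin{proof}
By lemma~\ref{lemma:koszul}, moves are degenerations. First create all the crosses on $\FF_0$. Then pass through $\FF_0,\FF_2,\ldots,\FF_{2N}$ as in example~\ref{ex:hirz}, carrying the line bundles along, and perform each remaining move when its surface is reached. Now apply lemma~\ref{lemma:trans}.
\end{proof}

\begin{defn}
A \emph{block system} consists of a finite set of \emph{symbols} together with finitely many eight-element subsets called \emph{blocks}. Some symbols are \emph{constants} and have a prescribed value in $\ZZ^2$; the others are \emph{variables}. A \emph{solution} assigns to each symbol $x$ a value $\eta(x)\in\ZZ^2$, the prescribed one if $x$ is a constant, so that for every block $\beta$,
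$$\sum_{x\in\beta}\eta(x)=0\qquad\text{and}\qquad\sum_{x\in\beta}Q(\eta(x))=0.$$
The solution is \emph{good} if its values on each block form a good multiset.
\end{defn}

\begin{prop}\label{prop:system}
Let $W\subset\NN$ be recursively enumerable. There is a block system with a distinguished constant such that, when this constant is given the value $(\nu,0)$ with $\nu\in\NN$, the system has a good solution if $\nu\in W$, and no solution if $\nu\notin W$.
\end{prop}
\begin{proof}
We use the same letter for a symbol and its value. Given distinct symbols $x,y,z,w$, take six new variables $u_1,\ldots,u_6$, and let $R(x,y,z,w)$ denote the pair of blocks
$$\{x,w,u_1,\ldots,u_6\},\qquad\{y,z,u_1,\ldots,u_6\}.$$
In any solution, $x+w=y+z$ and $Q(x)+Q(w)=Q(y)+Q(z)$. Equivalently,
\begin{equation}\label{eqn:rect}
x+w=y+z\qquad\text{and}\qquad(y-x)\cdot(z-x)=0.
\end{equation}

Conversely, suppose that $x+w=y+z$ and that $y-x$ and $z-x$ are integer multiples of the classes of two disjoint curves on some $\FF_{2\ell}$. This applies to the pairs of classes
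\begin{equation}\label{eqn:pairs}
(0,1),\ (0,1)\qquad\text{and}\qquad(1,a),\ (1,-a)\quad\text{for }a\in\ZZ,
\end{equation}
the latter being sections of $\FF_{2|a|}$. The parallelogram with vertices $x,y,w,z$ then has a vertex at which both sides are effective. Hence one of its diagonals $\{x,w\}$, $\{y,z\}$ arises from the other by a move. Choose the $u_i$ so as to complete the two points of the diagonal before the move to two crosses. Then both blocks are good.

We write $R(x,y,z)$ when $w$ is a new variable. In each of the following constructions, \eqref{eqn:rect} forces the stated condition. Conversely, if the condition holds, the new variables can be chosen so that only pairs from~\eqref{eqn:pairs} occur. We denote the two coordinates by $p$ and $q$.
\begin{enumerate}[label=(\alph*)]
\item $R((0,j),(1,j),x)$ expresses $q(x)=j$. Exchanging the coordinates, we can express $p(x)=j$.
\item To express $p(x)=p(y)$, take new variables $r_0,r_1,r_2$ with $q(r_j)=j$. Then $R(r_1,r_0,r_2)$ forces $p(r_0)=p(r_2)$, and $R(r_0,r_2,x)$ and $R(r_0,r_2,y)$ force $p(x)=p(r_0)=p(y)$. For the converse, take $r_j=(p(x),j)$. Exchanging the coordinates, we can express $q(x)=q(y)$.
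\item $R(0,(1,-1),x)$ expresses $p(x)=q(x)$. Together with (b), this allows us to equate any coordinate of one symbol with any coordinate of another.
\item If $x=(a,0)$ and $y=(b,0)$, then $R(0,x,y,w)$ expresses $w=(a+b,0)$.
\item If $x=(1,a)$ and $y=(b,c)$, then $R(0,x,y)$ expresses $c=-ab$. In this case $y=b\cdot(1,-a)$.
\end{enumerate}

By the theorem of Davis, Putnam, Robinson, and Matiyasevich~\cite{Ma}, there is an integer polynomial $\Phi$ such that $\nu\in W$ if and only if $\Phi(\nu,a_1,\ldots,a_j)=0$ is solvable in integers. Break this equation into additions and multiplications, and encode each of them by (d) or (e), using new variables tied together by (a)--(c). The parameter enters by equating one coordinate with the first coordinate of the distinguished constant.
\end{proof}

\section{Toric Varieties Associated to Graphs}\label{sec:graphs}
Let $\Gamma$ be a finite simple graph whose vertices are ordered and are divided into two kinds, called \emph{dominant} and \emph{punctual}. Let $\Pi$ be a product of copies of $\PP^7$, one for each vertex and one for each pair of distinct non-adjacent vertices. Fix disjoint coordinate subspaces $\Lambda^+,\Lambda^-\cong\PP^3$ of $\PP^7$. For a vertex $v$, define $\Pi_v\subset\Pi$ by the following conditions: the component indexed by $v$ lies in $\Lambda^+$, and the component indexed by a non-adjacent pair $\{v,w\}$ lies in $\Lambda^+$ if $v<w$ and in $\Lambda^-$ if $v>w$.

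\begin{defn}
For a pointed surface $(S,o)$, set $Z_v=S\times\Pi_v$ if $v$ is dominant and $Z_v=\{o\}\times\Pi_v$ if $v$ is punctual. We let $Y(S,o)$ be the variety obtained from $S\times\Pi$ by blowing up the strict transforms of the $Z_v$ in order.
\end{defn}

Each $Z_v$ is the orbit closure of a cone $\sigma_v$, and $\sigma_v$ has four rays, coming from the factor indexed by $v$, which lie in no other $\sigma_w$. Thus $\sigma_v$ survives the earlier star subdivisions, and $Y(S,o)$ is a smooth projective toric variety with one new ray $\rho_v$ for each vertex. Let $E_v$ be the corresponding prime divisor. No later center has $\rho_v$ in its cone, so $E_v$ is the full pullback of the exceptional divisor. By construction, $E_v$ and $E_w$ are disjoint if $v\neq w$ are non-adjacent, and $E_v$ maps to $o$ if $v$ is punctual. A family of pointed surfaces is \'etale locally a product, so the construction also produces smooth projective families.

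Now take $Y=Y(\FF_0,o)$. The classes $f_1,f_2,E_v$ and the hyperplane classes of the factors of $\Pi$ form a basis of $\Pic Y$. Let $p,q,\epsilon_v$ be the coordinates belonging to $f_1,f_2,E_v$.

\begin{defn}
A monomial in $p$, $q$, and the $\epsilon_v$ is \emph{visible} if it has degree at most three and is divisible by none of the following: $p^2$ and $q^2$; $p\epsilon_v$ and $q\epsilon_v$ for $v$ punctual; $\epsilon_v\epsilon_w$ for $v\neq w$ non-adjacent. A polynomial is visible if all its monomials are.
\end{defn}

\begin{lemma}\label{lemma:visible}
Suppose that $\sum_j n_j\exp(M_j)=0$ in $H^*(Y,\QQ)$, where $n_j\in\ZZ$ and $M_j\in\Pic Y$. Then $\sum_jn_j\varphi(M_j)=0$ for every visible polynomial $\varphi$.
\end{lemma}
\begin{proof}
We identify cones with their sets of rays. After star subdivision at $\sigma$ with new ray $\rho$, consider a set $F$ of old rays not containing $\sigma$. Then $F$ is a cone exactly if it was one before, and $F\cup\{\rho\}$ is a cone exactly if $F\cup\sigma$ was one before.

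Let $K$ be a set of vertices and let $F$ be a set of at most three rays of the fan of $\FF_0\times\Pi$. We undo the subdivisions in reverse order. The rule applies at each step, since the four rays belonging to $\sigma_v$ alone cannot all lie in $F$. We find that $F\cup\{\rho_v\}_{v\in K}$ is a cone if and only if $F\cup\bigcup_{v\in K}\sigma_v$ is a cone of the original fan. The latter set contains all eight rays of a factor $\PP^7$ only if $K$ contains two non-adjacent vertices. Hence the minimal non-faces with at most three elements are pairs, and they give the relations
$$E_vE_w\quad(v,w\text{ non-adjacent}),\qquad f_iE_v\quad(v\text{ punctual}),\qquad f_i\Big(f_i-\sum_{v\text{ punctual}}E_v\Big).$$
By the Stanley--Reisner presentation (\cite{CLS}, theorem 12.4.4), these generate the kernel of $\Sym(\Pic Y)_\QQ\to H^*(Y,\QQ)$ in degrees at most three. They generate a monomial ideal, and the monomials in $f_1,f_2,E_v$ corresponding to visible ones lie outside it. The coefficient of such a monomial in $\exp(M)$ is a fixed nonzero multiple of the visible monomial evaluated at $M$.
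\end{proof}

We will also need to twist the summands of a bundle by different punctual divisors, in a way that makes sense when the bundle does not split. Let $\V$ be a bundle on $S$ with a basis $(b_i)_{i\in P}$ of its fiber at $o$, and fix a subset $P_v\subset P$ for each punctual vertex $v$. The pullback of $\V$ to $Y(S,o)$ is trivialized by the $b_i$ along each such $E_v$. Let $\widetilde\V$ be the sheaf of rational sections of this pullback with at most simple poles, only along the punctual $E_v$, whose polar part along $E_v$ lies in the span of $(b_i)_{i\in P_v}$.

\begin{lemma}\label{lemma:modify}
The sheaf $\widetilde\V$ is locally free, and its formation is compatible with families. If $\V=\bigoplus_{i\in P}\CO(\eta_i)$ and $b_i$ lies in the $i$th summand, then
$$\widetilde\V=\bigoplus_{i\in P}\CO\Big(\eta_i+\sum_{v\,:\,i\in P_v}E_v\Big).$$
If $\V$ is trivial, this formula holds with $\eta_i=0$ for every choice of basis.
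\end{lemma}
\begin{proof}
Extend the $b_i$ to a frame near $o$, or near the section $o$ in a family. In this frame, the condition along $E_v$ says that the $i$th coordinate has no pole unless $i\in P_v$. This proves the first two claims. If $\V$ is trivial, any basis of the fiber extends to a global frame.
\end{proof}

\section{Construction of the Degenerations}\label{sec:construction}
Fix a block system. We associate to it an index set $I=I_-\sqcup I_+$, partitioned into subsets which we call \emph{packets}. The packets in $I_-$ are
\begin{itemize}
\item for each variable $x$, a packet of four indices, one of which is $x$;
\item for each constant $x$, the packet $\{x\}$;
\item one further packet $\{c\}$.
\end{itemize}
The packets in $I_+$ are
\begin{itemize}
\item for each block $\beta$, the packet $\{(x,\beta)\mid x\in\beta\}$;
\item a packet of four indices, one of which is called $m$;
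\item one further packet $\{\star\}$.
\end{itemize}

Next we define a graph $\Gamma$, each vertex $v$ of which has a \emph{support} $\supp v\subset I$. The \emph{static} vertices are the nonempty subsets $U\subset I$ with $U\subset I_+$ or $U\supset I_+$, and $\supp U=U$. The remaining vertices are \emph{switches}. Each switch has a \emph{source} in $I_-$ and a \emph{target} in $I_+$. They are listed below, where $x$ runs over all symbols and $\beta$ over the blocks containing $x$.
\begin{center}
\begin{tabular}{c|c|c|l}
switch & source & target & support\\ \hline
$e_{x,\beta}$ & $x$ & $(x,\beta)$ & the packets of $x$ and of all blocks except $\beta$\\
$d_x$ & $x$ & $m$ & $x$, $c$, and the packets of all blocks\\
$h$ & $c$ & $m$ & $c$
\end{tabular}
\end{center}
The support of a switch contains its source but not its target. The edges of $\Gamma$ are exactly the following:
\begin{enumerate}
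\item any two static vertices are adjacent;
\item a static vertex is adjacent to a switch if it contains both or neither of the source and the target;
\item $d_x$ is adjacent to $h$ and to each $e_{x,\beta}$.
\end{enumerate}
The dominant vertices are the $e_{x,\beta}$ and the static vertices which are unions of packets. All others are punctual. In particular, the support of every dominant vertex is a union of packets.

For a function $\eta\colon I\to\ZZ^2$, we define divisor classes on $Y(S,o)$ by
$$L_i(\eta)=\eta(i)+\sum_{v\,:\,i\in\supp v}E_v.$$
Let $\eta_0$ take the prescribed values at the constants $x\in I_-$ and vanish elsewhere. Set $B(S,o)=Y(S,o)\times S'$. For a fixed integer $k\geq 1$, consider the bundle
$$\E(\eta)=\bigoplus_{i\neq\star}\CO(L_i(\eta))\ \oplus\ \CO(L_\star(\eta))^{\oplus k}\ \oplus\ \big(\CO(L_c(\eta)-E_h)\boxtimes\G\big)$$
on $B(S,o)$. Finally, let $B=B(\FF_0,o)$, let $\E$ be the bundle $\E(\eta_0)$ on $B$, and let $X=\PP(\E)$. We choose $k$ so large that the rank $r$ of $\E$ exceeds $\dim B+1$. The torus of $B$ acts on $\E$, and we may also scale each of the $r-2$ line bundle summands. This gives an action of complexity one on $X$.

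\begin{prop}\label{prop:degen}
If the block system has a good solution, then $X$ has a smooth toric degeneration.
\end{prop}

The proof has two parts. We first degenerate the surface and the bundles on it, and then move each switch from its source to its target.

Let $\eta$ be a good solution, and choose $N$ as in lemma~\ref{lemma:good} for its blocks. We extend $\eta$ to $I$ as follows. Set $\eta(x,\beta)=\eta(x)$ and $\eta(c)=\eta(\star)=0$. Choose $\eta(m)$ so that $\eta(m)$ and all $\eta(m)-\eta(x)$ are very ample on $\FF_{2N}$. Then choose the remaining values so that each packet of four indices carries a cross.

\begin{lemma}\label{lemma:step1}
The bundle $\E(\eta_0)$ on $B(\FF_0,o)$ degenerates to $\E(\eta)$ on $B(\FF_{2N},o)$.
\end{lemma}
\begin{proof}
Lemma~\ref{lemma:good} gives a family of surfaces over a curve $(C,0)$ with special fiber $\FF_{2N}$ and other fibers $\FF_0$. For each packet $P$ with more than one element, it also gives a bundle $\V_P$ which equals $\bigoplus_{i\in P}\CO(\eta(i))$ over $0$ and is trivial on the other fibers. After shrinking $C$, choose a section $o$ lying over $0\in\PP^1$, and a frame of $o^*\V_P$ which is adapted to the splitting on the special fiber.

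Form $\widetilde\V_P$ using the subsets $P_v=P\cap\supp v$, and twist it by the sum of the dominant $E_v$ with $P\subset\supp v$. By lemma~\ref{lemma:modify}, the result is $\bigoplus_{i\in P}\CO(L_i(\eta))$ on the special fiber and $\bigoplus_{i\in P}\CO(L_i(\eta_0))$ on all others. On packets with one element we have $\eta=\eta_0$, so the remaining summands of $\E$ extend over the family by their defining formulas.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:degen}]
By lemmas~\ref{lemma:trans} and~\ref{lemma:step1}, it suffices to degenerate $\E(\eta)$ to a sum of line bundles on the toric variety $B(\FF_{2N},o)$. Indeed, the projectivization of such a sum is toric.

We modify the line bundle summands step by step, writing $L_i$ for the current class with index $i$. Let $v$ be a switch with source $s$ and target $t$. Suppose that
\begin{equation}\label{eqn:throw}
L_t-L_s\sim D'-E_v\qquad\text{with $D'$ effective and disjoint from $E_v$.}
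\end{equation}
Then lemma~\ref{lemma:koszul}, with $L=L_s-E_v$ and $D=E_v$, allows us to replace $L_s$ and $L_t$ by $L_s-E_v$ and $L_t+E_v$. We call this \emph{throwing} $v$. We claim that all switches can be thrown.

A static vertex containing $s$ also contains $t$, and one containing $t$ but not $s$ is not adjacent to $v$. The static vertices therefore always contribute an effective divisor disjoint from $E_v$. To check~\eqref{eqn:throw}, it remains to consider $\eta(t)-\eta(s)$ and the other switches.

We first throw the $e_{x,\beta}$, in any order. Here $\eta(t)=\eta(s)$. The switch $d_x$ occurs in both $L_s$ and $L_t$. Apart from $d_x$ and $v$, only switches $e_{x,\beta'}$ with $\beta'\neq\beta$ can occur in $L_s$, and these occur in $L_t$ as well. No switch other than $d_x$ is adjacent to $v$, so~\eqref{eqn:throw} holds.

Next we throw the $d_x$. At this stage $d_x$ is the only switch occurring in $L_x$. The only switches occurring in $L_m$ are those $d_y$ which have already been thrown, and they are not adjacent to $d_x$. The class $\eta(m)-\eta(x)$ contains a curve avoiding $o$, and the pullback of this curve is disjoint from $E_{d_x}$ because $d_x$ is punctual. Again~\eqref{eqn:throw} holds.

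Now every $d_x$ occurs in both $L_c$ and $L_m$, and no $e_{x,\beta}$ occurs in either. The class $\eta(m)-\eta(c)$ contains a curve avoiding $o$, and $h$ is punctual, so we can throw $h$. This replaces $L_c(\eta)$ by $L_c(\eta)-E_h$. Our bundle is now the sum of line bundles and of
$$\CO(L_c(\eta)-E_h)\boxtimes(\G\oplus\CO),$$
so lemma~\ref{lemma:G} completes the proof.
\end{proof}

\section{The Cohomological Obstruction}\label{sec:obstruction}
We keep the notation of the previous section, and prove the following converse.

\begin{prop}\label{prop:obstruction}
If $H^*(X,\ZZ)$ is isomorphic to the cohomology ring of a torus manifold, then the block system has a solution.
\end{prop}

We will use a result of Masuda and Panov, see~\cite{MP}, theorem~1, lemma~2.1, and section~7. If the cohomology of a $2n$-dimensional torus manifold is generated in degree two, then it has the form $\ZZ[K]/(\theta_1,\ldots,\theta_n)$. Here $\ZZ[K]$ is the Stanley--Reisner ring of a simplicial complex $K$, the $\theta_i$ are linear forms, and $\ZZ[K]$ is free over the polynomial ring $\ZZ[\theta_1,\ldots,\theta_n]$. The comparison of $\Tor$ groups in the next proof is the one used in~\cite{CPS}.

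\begin{lemma}\label{lemma:split}
Let $\E$ be a vector bundle of rank $r>\dim B+1$ on a smooth projective toric variety $B$. If $\PP(\E)$ has the integral cohomology ring of a torus manifold, then $c(\E)=\prod_{j=1}^r(1+M_j)$ for some $M_j\in H^2(B,\ZZ)$.
\end{lemma}
\begin{proof}
We halve all cohomological degrees. With $A=H^*(B,\ZZ)$, the cohomology of $\PP(\E)$ is $H=A[\xi]/(F)$, where $F=\sum_jc_j(\E)\xi^{r-j}$. It is generated in degree one. Let $J$ be the kernel of the surjection from $T=\Sym(A_1)[\xi]$ to $H$. The relations of $A_\QQ$ are generated in degrees at most $\dim B+1<r$. Hence $J_\QQ$ has exactly one minimal generator of degree $r$, namely a lift of $F$.

On the other hand, $H=\ZZ[K]/(\theta)$. If $\tau_1,\tau_2,\ldots$ are the variables of $\ZZ[K]$, then $T=\ZZ[\tau]/(\theta)$, and $J$ is generated by the monomials of the minimal non-faces of $K$. Since $\theta$ is a regular sequence on both $\QQ[\tau]$ and $\QQ[K]$, there is a graded isomorphism
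$$\Tor_1^{\QQ[\tau]}(\QQ[K],\QQ)\cong\Tor_1^{T_\QQ}(H_\QQ,\QQ).$$
Thus $K$ has exactly one minimal non-face with $r$ elements.

The image of $J$ in $A[\xi]$ is the ideal $(F)$, so the smaller non-faces map to zero. It follows that $F$ is an integer multiple of the image of that single monomial. In other words,
$$F=\lambda_0\prod_{j=1}^r(\lambda_j\xi+N_j)\qquad\text{in }A[\xi],$$
with $\lambda_j\in\ZZ$ and $N_j\in A_1$. As $F$ is monic, every $\lambda_j$ equals $\pm1$, and we take $M_j=\lambda_jN_j$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:obstruction}]
By lemma~\ref{lemma:split}, $\ch(\E)=\sum_j\exp(M_j)$ for integral classes $M_1,\ldots,M_r$, which we call the \emph{roots}. We regard $p,q,\epsilon_v$ as functions on $\Pic B=\Pic Y\oplus\Pic S'$, and let $p',q'$ be the coordinates on $\Pic S'$. Write $L_i=L_i(\eta_0)$. The \emph{initial classes} are the $L_i$ for $i\neq\star$, together with $k$ copies of $L_\star$ and two copies of $L_c-E_h$. The last two are given the index $c$.

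Recall that $\ch(\G)=2-[\mathrm{pt}]$. Applying lemma~\ref{lemma:visible} to the K\"unneth components of $\ch(\E)$, we obtain for every visible $\varphi$
\begin{align}
\sum_{M\text{ root}}\varphi(M)&=\sum_{L\text{ initial}}\varphi(L),\label{eqn:sum}\\
\sum_{M\text{ root}}\varphi(M)\cdot(p',q',p'q')(M)&=\big(0,\,0,\,-\varphi(L_c-E_h)\big).\label{eqn:sumprime}
\end{align}
We extract a solution from these identities in four steps.

\emph{Step 1: Indices of the roots.} Set $\delta_i=\epsilon_{\{i\}}$ for $i\in I_+$ and $\delta_i=\epsilon_{I_+\cup\{i\}}-\epsilon_{I_+}$ for $i\in I_-$. For $v$ any vertex and $U$ static, the polynomials
$$\epsilon_v(\epsilon_v-1),\qquad\delta_i(\delta_i-1),\qquad\Big(1-\sum_{i\in I}\delta_i\Big)^2,\qquad\Big(\epsilon_U-\sum_{i\in U}\delta_i\Big)^2$$
are visible, are non-negative on integral classes, and vanish on the initial classes. By~\eqref{eqn:sum} they vanish on every root. Thus all $\epsilon_v$ take values in $\{0,1\}$ on the roots. Each root has a unique \emph{index} $i$ with $\delta_i=1$, and it has $\epsilon_U=1$ exactly when $i\in U$. Taking $\varphi=\delta_i$, we find three roots of index $c$, $k$ roots of index $\star$, and a single root of every other index $i$. We denote this single root by $M(i)$. By~\eqref{eqn:sumprime}, $p'$ and $q'$ vanish on each $M(i)$.

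\emph{Step 2: The possible values of a switch.} Let $v$ be a switch with source $s$ and target $t$. On the roots and on the initial classes we have
$$\delta_s+\delta_t=\epsilon_{I_+\cup\{s\}}-\epsilon_{I_+\setminus\{t\}},\qquad
\delta_i=\begin{cases}\epsilon_{\{i\}}&i\in I_+\setminus\{t\},\\ \epsilon_{I_+\cup\{s,i\}}-\epsilon_{I_+\cup\{s\}}&i\in I_-\setminus\{s\}.\end{cases}$$
All static vertices appearing here are adjacent to $v$, so we may multiply these expressions by $\epsilon_v$ and apply~\eqref{eqn:sum}. For $i\neq s,t$, the function $\epsilon_v$ is constant on the initial classes of index $i$. Hence a root of index $i\neq s,t$ has $\epsilon_v=1$ exactly when $i\in\supp v$. Among the roots of index $s$ or $t$, exactly one has $\epsilon_v=1$. We say that $v$ is \emph{thrown} if this root is $M(t)$.

\emph{Step 3: Every switch is thrown.} Suppose that $h$ is not thrown. Then exactly two roots of index $c$ have $\epsilon_h=0$. Apply~\eqref{eqn:sumprime} to $(1-\epsilon_h)(\delta_c+\delta_m)$, written as in step~2. Since $p'$ and $q'$ vanish on $M(m)$, the two roots have opposite values of $(p',q')$, while their values of $p'q'$ add up to $-1$. This is impossible by parity. So $h$ is thrown, and $M(m)$ is the only root with $\epsilon_h=1$.

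Next take $\varphi=\epsilon_h\epsilon_{d_x}$ in~\eqref{eqn:sum}. The right side equals $\varphi(L_c)=1$, and the left side equals $\epsilon_{d_x}(M(m))$. So $d_x$ is thrown.

Finally let $e=e_{x,\beta}$ and take $\varphi=\epsilon_e\epsilon_{d_x}$. By step~2, the indices other than $x$, $(x,\beta)$, and $m$ contribute equally to the two sides of~\eqref{eqn:sum}, and $m$ contributes zero to both. On the right, $x$ contributes $1$ and $(x,\beta)$ contributes $0$. On the left, $x$ contributes $0$, because $d_x$ is thrown. Hence $\epsilon_e(M(x,\beta))=1$, and $e$ is thrown.

\emph{Step 4: The solution.} For $i\neq c,\star$, let $\eta(i)=(p,q)(M(i))$. The indicator function of a packet $P$ is $\epsilon_P$ or $\epsilon_{I_+\cup P}-\epsilon_{I_+}$, and these vertices are dominant. We may therefore multiply it by $p$, $q$, or $pq$ and apply~\eqref{eqn:sum}. Thus the sums of $p$, $q$, and $pq$ over any packet are the same for the roots as for the initial classes. In particular, $\eta$ has the prescribed value at each constant, and for every block $\beta$,
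$$\sum_{x\in\beta}\eta(x,\beta)=0,\qquad\sum_{x\in\beta}Q(\eta(x,\beta))=0.$$

It remains to see that $\eta(x,\beta)=\eta(x)$. The switch $e=e_{x,\beta}$ is dominant, so~\eqref{eqn:sum} applies to $\epsilon_ep$ and $\epsilon_eq$. Since $e$ is thrown, the roots with $\epsilon_e=1$ are those with index in $\supp e$, with $M(x)$ removed and $M(x,\beta)$ added. As $\supp e$ is a union of packets, its total contribution to the two sides is the same. What is left is $\eta(x,\beta)-\eta(x)=0$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
Take the block system of proposition~\ref{prop:system}, and let $X_\nu$ be the variety $X$ of section~\ref{sec:construction} when the distinguished constant has the value $(\nu,0)$. The graph $\Gamma$ and the variety $B$ do not depend on $\nu$. Only one summand of $\E$ does, and it has the form $\mcL\otimes\mcM^{\otimes\nu}$ with $\mcM=\CO(f_1)$. Let $\F$ be the sum of the other summands. By increasing $k$ we reach every sufficiently large dimension $n=\dim B+r-1$.

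If $\nu\in W$, the system has a good solution, and proposition~\ref{prop:degen} gives~\ref{it:degen}. If~\ref{it:ring} holds, the system has a solution by proposition~\ref{prop:obstruction}, and so $\nu\in W$.
\end{proof}

\end{document}
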